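\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\stat}{\mathsf{stationary}}
\newcommand{\unb}{\mathsf{unbounded}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[Split principles at a singular cardinal]{Failure of the split principles at a singular cardinal, without a Mathias iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuchs and Minden showed, from a supercompact cardinal, that the stationary, unbounded and thin split principles can fail simultaneously at a singular cardinal. Their proof uses a transfinite iteration of generalized Mathias forcing. We replace the iteration by one poset, defined by a single nonrecursive clause and ordered by reverse inclusion. A normal measure is used only once, in the final model. We also supply a case of the thin principle that the original argument does not cover.
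\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ and $\tau$ be cardinals. Let $\calA$ be the family of stationary subsets of $\kappa$, the family of unbounded subsets of $\kappa$, or $[\kappa]^\kappa$. Following \cite{FM}, $\Split_{\kappa,\tau}(\calA)$ says that there is a sequence $\seq{d_\alpha:\alpha<\kappa}$ of subsets of $\tau$ such that for every $A\in\calA$ there is $\beta<\tau$ for which both pieces
\[
\{\alpha\in A:\beta\in d_\alpha\},\qquad \{\alpha\in A:\beta\notin d_\alpha\}
\]
belong to $\calA$. The \emph{thin} principle also requires $|\{d_\alpha\cap\beta:\alpha<\kappa\}|<\kappa$ for every $\beta<\tau$.

In the one-cardinal principle $\Split_\kappa(\calA)$, we take $\tau=\kappa$, require $d_\alpha\subseteq\alpha$, and shrink the second piece to $\{\alpha\in A:\beta\in\alpha\setminus d_\alpha\}$. Since $\calA$ is closed under supersets, (thin) $\Split_\kappa(\calA)$ implies (thin) $\Split_{\kappa,\kappa}(\calA)$.

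The main consistency theorem of Fuchs and Minden \cite[Theorem 5.14]{FM} states that, relative to a supercompact cardinal, there can be a singular $\kappa$ of uncountable cofinality at which $\Split_\kappa(\stat)$, $\Split_\kappa(\unb)$ and thin $\Split_\kappa([\kappa]^\kappa)$ all fail. It further states that, for any $\tau$, the corresponding two-cardinal principles can be forced to fail. We prove it in the following form.

\begin{theorem}\label{main}
Let $\mu$ be indestructibly supercompact, let $\kappa>\mu$ be a strong limit cardinal of cofinality $\mu$, and let $\lambda\ge\kappa$ be a cardinal. There is a cofinality-preserving forcing extension in which, for every cardinal $\tau\le\lambda$, the principles
\[
\Split_{\kappa,\tau}(\stat),\qquad \Split_{\kappa,\tau}(\unb),\qquad \text{thin }\Split_{\kappa,\tau}([\kappa]^\kappa)
\]
all fail. In particular, the three one-cardinal principles fail at $\kappa$.
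\end{theorem}

Here \emph{indestructibly supercompact} means supercompact in every extension by ${<}\mu$-directed closed forcing. As in \cite{FM}, we use Laver's theorem \cite{Laver} that any supercompact cardinal can be made indestructible by forcing. Taking $\kappa=\beth_{\mu+\mu}$ (ordinal sum) and $\lambda=\max(\kappa,\tau)$ then gives both assertions of Fuchs and Minden, with $\kappa$ independent of $\tau$.

\subsection*{Previous proofs}
The difficulty is to make the splitting number $\mathfrak s(\mu)$ and its stationary version large at $\mu=\cf\kappa$. Kamo and, independently, Miyamoto forced $\mathfrak s(\mu)>\mu^+$ from supercompactness; see \cite{Zap,BG}. The proof in \cite[Theorem 4.24]{FM}, which is the simplest earlier one we know, follows Kamo. Its steps are these:
\begin{enumerate}
\item iterate generalized Mathias forcing with ${<}\mu$-support, choosing a new normal measure at every stage;
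\item invoke an iteration theorem for directed closed, centered, well-met posets to obtain the chain condition;
\item capture each small family of sets in an intermediate model;
\item show that the next Mathias set is stationary, a fact also known to Kamo;
\item use the closure of the tail of the iteration to see that this set stays stationary.
\end{enumerate}
Refinements of the iteration produce measures generated by long towers; see \cite{BeGo}, where the construction is credited to Carlson. Ben-Neria and Gitik \cite{BG} obtain large $\mathfrak s(\mu)$ from optimal hypotheses, using extender-based Magidor--Radin forcing and an analysis of its intermediate models. For further work on stationary and singular splitting numbers, see \cite{Sch,UZ}.

\subsection*{What is new}
We replace the five steps by a direct proof of the following ZFC theorem. Normal filters on $\mu$ are understood to be proper and $\mu$-complete and to contain the clubs.

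\begin{theorem}\label{force}
Let $\mu=\mu^{<\mu}$ be regular and uncountable, and let $\lambda\ge\mu$ be a cardinal. There is a ${<}\mu$-directed closed, $\mu^+$-c.c.\ poset that forces the following. Whenever $X_\beta$ $(\beta<\lambda)$ belong to a normal filter on $\mu$, there is a stationary $S\subseteq\mu$ such that every $S\setminus X_\beta$ is bounded in $\mu$.
\end{theorem}

The new contribution is the poset and its analysis. The poset tries to add such a set $S$ for every $\lambda$-sequence of names at once, without asking whether the attempt can succeed. Its definition therefore mentions neither a measure nor a forcing relation. Steps (1), (3) and (5) disappear, and (2) becomes a plain $\Delta$-system argument. From (4) we keep the idea of adding a point at a closure ordinal, but we take the conditions leading up to that ordinal from the generic filter itself. This is what lets us use a normal filter of the final model. The device of points and promises goes back to almost disjoint forcing \cite{JS} and Mathias forcing.

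The passage from $\mu$ to $\kappa$ is short and uses the ideas of \cite[Lemmas 5.7 and 5.10]{FM}; compare also \cite{Zap}. The argument for thin sequences in \cite{FM} exhausts $\tau$ by a sequence cofinal in $\kappa$, so as written it treats $\tau=\kappa$. We treat $\cf\tau=\mu$ in the same way, and Lemma~\ref{width} supplies all remaining $\tau$. That lemma is not needed for the one-cardinal principles.

Besides Laver's theorem, we use only basic forcing, the $\Delta$-system lemma and, in Lemma~\ref{width}, the Erd\H{o}s--Rado theorem $(2^\theta)^+\to(\theta^+)^2_\theta$ for infinite $\theta$; see \cite{Jech}. No result of \cite{FM} is used.

\section{The forcing: proof of Theorem \ref{force}}

A \emph{code} is any function $R\colon\lambda\times\mu\to H(\lambda^+)$. A \emph{point} is a sequence $\seq{R,\alpha}$ and a \emph{promise} is a sequence $\seq{R,\beta,\gamma}$, where $R$ is a code, $\alpha,\gamma<\mu$ and $\beta<\lambda$. A \emph{condition} is a set $p$ of fewer than $\mu$ points and promises such that
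\begin{equation}\tag{$*$}
\text{if $\seq{R,\alpha},\seq{R,\beta,\gamma}\in p$ and $\gamma\le\alpha$, then $w\subseteq p$ for some $w\in R(\beta,\alpha)$.}
\end{equation}
We call such a $w$ a \emph{witness}. Let $\PP$ be the set of conditions, where $q$ extends $p$ if $q\supseteq p$. Every code lies in $H(\lambda^+)$, so $\PP\subseteq H(\lambda^+)$.

Informally, $R(\beta,\alpha)$ lists conditions that put $\alpha$ into $X_\beta$. The point says ``$\alpha\in S$'', and the promise says ``$S\setminus\gamma\subseteq X_\beta$''.

\subsection*{Closure}
The union of a directed family of fewer than $\mu$ conditions is a condition, because any two of its elements lie in one member of the family. So $\PP$ is ${<}\mu$-directed closed. As usual, it follows that $\PP$ adds no sequences of ground-model elements of length ${<}\mu$, and that fewer than $\mu$ members of a generic filter always have a common extension in that filter.

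\subsection*{Chain condition}
Suppose that $p$ and $q$ contain the same points $\seq{R,\alpha}$ for every code $R$ that occurs as a first coordinate in both. Then $p\cup q$ is a condition: given a point and a promise with the same code, whichever of $p,q$ contains the promise also contains the point.

Given $\mu^+$ conditions, we may assume that their sets of first coordinates form a $\Delta$-system with root $D$. There are at most $\mu^{<\mu}=\mu$ possibilities for the set of points of a condition with code in $D$. So two of the conditions are as above, and $\PP$ is $\mu^+$-c.c.

\subsection*{The set $S$}
Let $G\subseteq\PP$ be generic. In $V[G]$, let $F$ be a normal filter on $\mu$ and let $\seq{X_\beta:\beta<\lambda}$ be a sequence of members of $F$. Fix in $V$ a sequence of names $\dot X_\beta$ for these sets, and let $R(\beta,\alpha)$ be a maximal antichain in the set of conditions forcing $\alpha\in\dot X_\beta$. These antichains have size at most $\mu$, so $R$ is a code. Moreover,
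\begin{equation}\label{member}
\alpha\in X_\beta\iff G\cap R(\beta,\alpha)\ne\emptyset.
\end{equation}
Put $S=\{\alpha<\mu:\seq{R,\alpha}\in\bigcup G\}$, and let $\dot S$ be its canonical name.

Fix $\beta<\lambda$. We can add $\seq{R,\beta,\gamma}$ to any condition by taking $\gamma$ above the ordinals of all its points. So some such promise lies in $\bigcup G$. If $\alpha\in S\setminus\gamma$, then $(*)$ gives a member of $R(\beta,\alpha)$ in $G$. Hence $S\setminus\gamma\subseteq X_\beta$.

\subsection*{Stationarity}
Suppose that some $p\in G$ forces $\dot C$ to be a club disjoint from $\dot S$, and let $C=\dot C^G$. In $V[G]$, choose a $\subseteq$-increasing sequence $\seq{p_i:i<\mu}$ of members of $G$ extending $p$, such that $p_i\Vdash i\in\dot C$ whenever $i\in C$. Each of the sets
\[
Y_i=\mu\cap\bigcap\{X_\beta:\seq{R,\beta,\gamma}\in p_i\text{ for some }\gamma\}
\]
belongs to $F$. By normality there is a limit point $\alpha<\mu$ of $C$ with $\alpha\in\bigcap_{i<\alpha}Y_i$. The condition $q=\bigcup_{i<\alpha}p_i$ forces that $\dot C\cap\alpha$ is unbounded in $\alpha$, and hence that $\alpha\in\dot C$.

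For each promise $\seq{R,\beta,\gamma}\in q$ we have $\alpha\in X_\beta$, so by \eqref{member} we can choose $w_\beta\in G\cap R(\beta,\alpha)$. Take $r\in G$ extending $q$ and all these $w_\beta$. Let $r^-$ consist of the points and promises of $r$ whose code has smaller set-theoretic rank than $R$.

The codes occurring in a witness for a code $R'$ lie in the transitive closure of $R'$, so they have smaller rank than $R'$. Therefore $r^-$ is a condition, and it includes every $w_\beta$. We claim that
\[
q'=q\cup r^-\cup\{\seq{R,\alpha}\}
\]
is a condition. Consider a point and a promise of $q'$ as in $(*)$. If their code has smaller rank than $R$, then both lie in $r^-$, which supplies a witness. Otherwise the promise lies in $q$. Then either the point lies in $q$ as well, and $q$ supplies a witness, or the point is $\seq{R,\alpha}$, and the corresponding $w_\beta$ is a witness.

Thus $q'$ extends $p$ and forces $\alpha\in\dot C\cap\dot S$, a contradiction. \qed

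\section{Proof of Theorem \ref{main}}

Force with the poset of Theorem~\ref{force}. By closure and the chain condition it preserves cardinals and cofinalities. By indestructibility, $\mu$ carries a normal measure in $V[G]$. It follows that in $V[G]$:
\begin{itemize}
\item[$(\dagger)$] For every sequence $\seq{e_i:i<\mu}$ of subsets of $\lambda$ there is a stationary $S\subseteq\mu$ such that, for each $\beta<\lambda$, the truth value of ``$\beta\in e_i$'' is the same for all sufficiently large $i\in S$.
\end{itemize}
Indeed, apply Theorem~\ref{force}, taking for $X_\beta$ whichever of $\{i:\beta\in e_i\}$ and its complement has measure one.

Work in $V[G]$. Fix an increasing continuous sequence $\seq{\kappa_i:i<\mu}$ of infinite cardinals cofinal in $\kappa$. Let $\tau\le\lambda$, and let $\seq{d_\alpha:\alpha<\kappa}$ be a sequence of subsets of $\tau$. We show that it witnesses none of the three principles.

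\subsection*{Stationary and unbounded sets}
Apply $(\dagger)$ to $e_i=d_{\kappa_i}$. The set $A=\{\kappa_i:i\in S\}$ is stationary in $\kappa$, and for each $\beta<\tau$ one of its two pieces is bounded. This disposes of the first two principles.

\subsection*{Thin sequences}
For $\beta\le\tau$ let $n(\beta)=|\{d_\alpha\cap\beta:\alpha<\kappa\}|$, and suppose that $n(\beta)<\kappa$ for all $\beta<\tau$. Choose a nondecreasing sequence $\seq{\tau_i:i<\mu}$ with supremum $\tau$ such that $n(\tau_i)<\kappa$ for all $i$. If $\cf\tau=\mu$, in particular if $\tau=\kappa$, any increasing cofinal sequence will do. Otherwise take $\tau_i=\tau$, as Lemma~\ref{width} below permits.

Since $n(\tau_i)\cdot\kappa_i<\kappa$, there is a set $A_i\subseteq\kappa$ of size $\kappa_i$ on which $d_\alpha\cap\tau_i$ has a constant value $e_i$. Take $S$ as in $(\dagger)$ and put $A=\bigcup_{i\in S}A_i$, a set of size $\kappa$. Given $\beta<\tau$, choose $j<\mu$ such that $\beta<\tau_j$ and the truth value of ``$\beta\in e_i$'' is constant for $i\in S\setminus j$. One of the two pieces of $A$ is then contained in $\bigcup_{i<j}A_i$, which has size less than $\kappa$. This disposes of the thin principle, and only the lemma remains.

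\begin{lemma}\label{width}
In $V[G]$, if $\cf\tau\ne\mu$ and $n(\beta)<\kappa$ for all $\beta<\tau$, then $n(\tau)<\kappa$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ is infinite. Let $\nu=\cf\tau$. Then $\nu\neq\kappa$, as $\kappa$ is singular. If $\nu>\kappa$, the first differences between distinct terms $d_\alpha$ all lie below some $\beta<\tau$, and $n(\tau)=n(\beta)<\kappa$.

So let $\nu<\kappa$, and fix in $V$ a cofinal set $B\subseteq\tau$ of size $\nu$. Since $n$ is nondecreasing and $\cf\tau\ne\cf\kappa$, there is a cardinal $\theta$ with $\nu\le\theta<\kappa$ such that $n(\beta)\le\theta$ for all $\beta<\tau$. As $\kappa$ is a strong limit in $V$, we have $(2^\theta)^V<\kappa$.

Suppose that $\nu<\mu$. Each $d_\alpha$ is determined by $\seq{d_\alpha\cap\beta:\beta\in B}$, and no $\nu$-sequences of ordinals were added. So $n(\tau)\le\theta^\nu=(\theta^\nu)^V<\kappa$.

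Suppose that $\nu>\mu$ and that there are $\kappa$ distinct terms $x_\xi$ $(\xi<\kappa)$. By the chain condition, a name for the ordinal $\min(x_\xi\mathbin{\triangle}x_\eta)<\tau$ has at most $\mu$ possible values. So there is $c\colon[\kappa]^2\to B$ in $V$ such that $x_\xi$ and $x_\eta$ always differ below $c(\{\xi,\eta\})$. By the Erd\H{o}s--Rado theorem in $V$, the coloring $c$ has a homogeneous set of size $\theta^+$, say with color $\beta$. Then $n(\beta)\ge\theta^+$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{main}. The strong limit hypothesis was used only in Lemma~\ref{width}. In particular, the three one-cardinal principles fail in $V[G]$ at every singular cardinal $\kappa\le\lambda$ of cofinality $\mu$.

\section{A remark on thin sequences}

This section is not needed for the proof. It explains why Lemma~\ref{width} uses information about the model. With thinness defined as above, which is \cite[Definition 4.9]{FM}, the implication
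\[
\text{thin }\Split_{\kappa,\tau}([\kappa]^\kappa)\implies\Split_{\cf\kappa,\tau}(\unb)
\]
of \cite[Lemma 5.10]{FM} can fail.

Over a model of GCH, add Cohen subsets $d_\alpha$ of $\omega_1$, for $\alpha<\kappa=\aleph_\omega$, with countable conditions. Call this model $W$. It satisfies CH, so the sequence is thin. Next force $\mathfrak s(\omega)=\aleph_2$ by the usual c.c.c.\ poset of size $\aleph_2$, so that $\Split_{\omega,\omega_1}(\unb)$ fails.

Suppose that in the final model some $A\in[\kappa]^\kappa$ has, for each $\beta<\omega_1$, a piece of size less than $\kappa$. For uncountably many $\beta$ these sizes have a common bound below $\kappa$. Deleting those pieces leaves a set $A'$ of size $\kappa$ such that the $d_\alpha$ $(\alpha\in A')$ all agree on an uncountable set. As the second poset has size $\aleph_2$, the set $A'$ has a subset $A''\in W$ of size $\aleph_3$.

The uncountable set on which all $d_\alpha$ $(\alpha\in A'')$ agree lies in $W$, and so does their common trace on it. By the $\aleph_2$-c.c., both are added by $\aleph_1$ of the Cohen sets. Any $d_\alpha$ with $\alpha\in A''$ that is not among these is generic over them, so it cannot have that trace. This contradiction shows that thin $\Split_{\kappa,\omega_1}([\kappa]^\kappa)$ holds.

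\end{document}
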